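\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ak}{\mathcal A_k}
\newcommand{\Po}{P_{\mathrm{out}}}
\newcommand{\Ph}{P_{\mathrm{in}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[P\'olya's inequalities for domains with holes]{P\'olya's inequalities for planar domains with holes: the sharp dependence on the connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\'olya's inequalities bound the torsional rigidity and the principal frequency of a planar domain in terms of its area and perimeter. Their optimal constants are known for domains with at most one hole. We find the asymptotics of these constants for domains with $k$ holes: both equal $(\log k+2\log\log k+c_k)/k$, where every limit point of $c_k$ lies between $0.5$ and $0.5025$. Almost optimal domains are close to discs with small, evenly distributed holes. For the torsional rigidity we also prove that, for every $k\geq2$, the optimal constant is strictly smaller than for $k-1$ holes and is attained by a relaxed domain. This settles the existence question in the critical case of a shape optimization problem of Briani, Buttazzo and Prinari. Finally, we obtain the sharp order in $k$ for the $p$-Laplacian, with the exact asymptotic constant when $1<p<2$.
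\end{abstract}

\maketitle

\section{Introduction}

We study how the optimal constants in P\'olya's inequalities depend on the number of holes of a planar domain. The data of the problem are:
\begin{itemize}
\item[-] exponents $1<p<\infty$ and $1\leq q\leq p$, with $p':=p/(p-1)$;
\item[-] an integer $k\geq0$;
\item[-] the class $\Ak$ of bounded, connected, open sets $\Om\subset\R^2$ with Lipschitz boundary whose complement has at most $k$ bounded components, called the \emph{holes} of $\Om$.
\end{itemize}
We write $P=P(\Om)$ for the perimeter of $\Om\in\Ak$. Thus $P=\Po+\Ph$, where $\Po$ is the length of the outer boundary curve and $\Ph$ is the total perimeter of the holes. The \emph{isoperimetric ratio} is $\Lambda(\Om):=P^2/(4\pi|\Om|)\geq1$. The \emph{Poincar\'e--Sobolev constant} and the scale invariant \emph{P\'olya quotient} of $\Om$ are
\[
C_{p,q}(\Om):=\max_{u\in W^{1,p}_0(\Om)\setminus\{0\}}
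\frac{\left(\int_\Om|u|^q\,dx\right)^{\frac pq}}{\int_\Om|\nabla u|^p\,dx},
\qquad
F_{p,q}(\Om):=\frac{P(\Om)^p\,C_{p,q}(\Om)}{|\Om|^{p+\frac pq-1}}.
\]
Our subject is the variational problem
\begin{equation}\label{problem}
m_k(p,q):=\inf\{F_{p,q}(\Om):\ \Om\in\Ak\}.
\end{equation}

The two classical instances are
\[
F_{2,1}(\Om)=\frac{P(\Om)^2\,T(\Om)}{|\Om|^3},
\qquad
F_{2,2}(\Om)=\frac{P(\Om)^2}{\lambda(\Om)\,|\Om|^2},
\]
where $T$ is the torsional rigidity (with zero boundary values on all of $\partial\Om$) and $\lambda$ is the first Dirichlet eigenvalue of the Laplacian. The method of interior parallels of Makai \cite{makai} and P\'olya \cite{polya}, together with a theorem of Sz.-Nagy \cite{nagy}, gives the sharp inequalities $F_{2,1}\geq1/3$ and $F_{2,2}\geq4/\pi^2$ for domains with at most one hole. For convex sets sharp reverse inequalities are also known, see \cite{fgl} and the recent papers \cite{ags,pispri}. If no restriction is placed on the domain, the infimum of $F_{2,1}$ is zero \cite{bbp1}.

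The classes with at most $k$ holes lie between these extremes. In them, Briani, Buttazzo and Prinari \cite{bbp2} studied the minimization of
\begin{equation}\label{bbp}
\frac{P(\Om)\,T(\Om)^\theta}{|\Om|^{2\theta+\frac12}}
=(4\pi)^{\frac12-\theta}\Bigl(\Lambda(\Om)^{\beta-1}F_{2,1}(\Om)\Bigr)^\theta,
\qquad \beta:=\frac1{2\theta}.
\end{equation}
They proved that the problem is ill posed for $\theta>1/2$ and has a relaxed solution for $\theta<1/2$. The critical exponent $\theta=1/2$ corresponds to $m_k(2,1)$, and there they computed the infimum for $k=0$ and $k=1$. This leaves the following question:
\begin{quote}
\emph{how small can the P\'olya quotient of a domain with $k\geq2$ holes be, and is there an optimal domain?}
\end{quote}
For the lower bound on $\lambda$ in terms of the inradius, the correct order in $k$ was found by Taylor \cite{taylor} and Croke \cite{croke}.

\smallskip

Section~\ref{s.main} states our answers. Section~\ref{s.est} contains the estimates on which they rest. The two halves of the asymptotic formula are proved in Sections~\ref{s.inf} and~\ref{s.sup}, and Section~\ref{s.fixed} deals with a fixed number of holes. Section~\ref{s.p} treats the exponents $p\neq2$ and ends with an open problem.

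\section{Main results}\label{s.main}

The upper bound in our first theorem involves a constant of the triangular lattice,
\begin{equation}\label{kappa}
\kappa:=\log(2\sqrt3\,\pi)-\frac{\pi\sqrt3}{6}+4\sum_{n\geq1}\log(1-\omega^n)=1.497504\ldots,
\qquad\omega:=-e^{-\pi\sqrt3}.
\end{equation}

\begin{theorem}[Asymptotics of the optimal constants]\label{t.main}
Let $1\leq q\leq2$ and $\beta\geq1$. For $k\geq2$ define $c_k=c_k(q,\beta)$ by
\[
\inf_{\Om\in\Ak}\Lambda(\Om)^{\beta-1}F_{2,q}(\Om)
=\frac{\log k+2\log\log k+2\log\beta+c_k}{k}.
\]
Then
\[
\frac12\leq\liminf_{k\to\infty}c_k\leq\limsup_{k\to\infty}c_k\leq2-\kappa<0.5025 .
\]
\end{theorem}

The choice $\beta=1$ gives $m_k(2,q)$, and hence covers both of P\'olya's inequalities. The choice $q=1$ covers the functionals \eqref{bbp} in the whole well-posed range $0<\theta\leq1/2$. We do not obtain a closed formula for an individual $m_k(2,q)$, but Theorem~\ref{t.lower} gives the explicit bound
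\[
m_k(2,q)\geq\int_0^1\frac{(1-x)^2}{1+(k-1)x}\,dx\qquad\text{for every }k\geq1.
\]
This is an equality for $k=q=1$, and the ratio of the two sides tends to $1$ as $k\to\infty$.

The proof also describes the almost optimal domains. We denote by $B_r$ the open disc of radius $r$ centred at the origin.

\begin{corollary}\label{c.shape}
Let $\Om_k\in\Ak$ satisfy $|\Om_k|=\pi$ and
\[
kF_{2,1}(\Om_k)\leq\log k+2\log\log k+O(1).
\]
Then, after suitable translations, the following hold as $k\to\infty$.
\begin{itemize}
\item[-] \emph{(Outer boundary).} $\Po(\Om_k)=2\pi+O(1/\log k)$ and $|\Om_k\triangle B_1|\to0$.
\item[-] \emph{(Size of the holes).} $\Ph(\Om_k)\log k$ stays between two positive constants.
\item[-] \emph{(Distribution of the holes).} If a point $x_i$ is chosen in each hole of $\Om_k$, then $\frac1k\sum_i\delta_{x_i}$ converges weakly to the uniform probability measure on $B_1$.
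\end{itemize}
\end{corollary}

For existence we relax the perimeter, following \cite{bbp2}.

\begin{definition}\label{d.relax}
We write $\Om_n\to\Om$ if the open sets $\Om_n,\Om$ lie in a common disc and $\dist(\cdot,\R^2\setminus\Om_n)\to\dist(\cdot,\R^2\setminus\Om)$ uniformly. The \emph{relaxed perimeter} of a bounded open set $\Om$ is
\[
\mathcal P_k(\Om):=\inf\Bigl\{\liminf_{n\to\infty}P(\Om_n):\ \Om_n\in\Ak,\ \Om_n\to\Om\Bigr\},
\]
with $\inf\emptyset=+\infty$.
\end{definition}

\begin{theorem}[Strict monotonicity and existence]\label{t.exist}
Write $m_k=m_k(2,1)$. Then
\[
\tfrac13=m_1>m_2>m_3>\cdots.
\]
For $k\geq2$, every minimizing sequence of unit area has bounded perimeter. Up to translations and subsequences, it converges to an open set $\Om_*$ of unit area, with at most $k$ holes, such that
\[
m_k=\mathcal P_k(\Om_*)^2\,T(\Om_*)
=\min\left\{\frac{\mathcal P_k(\Om)^2\,T(\Om)}{|\Om|^3}:\ \Om\neq\emptyset\text{ open and bounded}\right\}.
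\]
\end{theorem}

Thus P\'olya's constant $1/3$ already fails for two holes, and the thin strips that are optimal for $k\leq1$ are no longer minimizing.

\begin{remark}[Disconnected sets]
Allowing disconnected Lipschitz sets does not change $m_k(2,1)$. Indeed, each component $\Om_j$ of a set with at most $k$ holes belongs to $\Ak$, the torsional rigidity is additive, and $\sum_j|\Om_j|^3P(\Om_j)^{-2}\geq|\Om|^3P(\Om)^{-2}$ by H\"older's inequality.
\end{remark}

\section{Some estimates for Poincar\'e--Sobolev constants}\label{s.est}

By H\"older's inequality,
\begin{equation}\label{holder}
F_{p,1}(\Om)\leq F_{p,q}(\Om)\leq F_{p,p}(\Om).
\end{equation}
It therefore suffices to prove lower bounds for $q=1$ and upper bounds for $q=p$.

\subsection{Lower bounds by interior parallels}

Set $T_p:=C_{p,1}^{1/(p-1)}$, so that $T_2=T$ and
\begin{equation}\label{FT}
F_{p,1}(\Om)^{\frac1{p-1}}=\frac{P^{p'}\,T_p(\Om)}{|\Om|^{p'+1}}.
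\end{equation}
The definition of $C_{p,1}$ and Young's inequality give
\begin{equation}\label{var}
(p-1)T_p(\Om)\geq p\int_\Om\varphi\,dx-\int_\Om|\nabla\varphi|^p\,dx
\qquad\text{for all }\varphi\in W^{1,p}_0(\Om).
\end{equation}

We test \eqref{var} with functions of a distance, as in \cite{makai,polya,pw,bbp2}. As in the estimates of \cite{tilli,zucco} for Dirichlet regions with several components, the geometry enters only through bounds on tubular neighbourhoods. We need the following classical result \cite{nagy,hartman}. If a Jordan curve $\Gamma$ of length $\ell$ bounds a Lipschitz domain $D$ of inradius $\rho$, then
\begin{equation}\label{nagy}
\begin{aligned}
|\{x\notin D:\dist(x,\Gamma)<t\}|&\leq\ell t+\pi t^2&&\text{for }t>0,\\
|\{x\in D:\dist(x,\Gamma)<t\}|&\leq\ell t-\pi t^2&&\text{for }0<t\leq\rho.
\end{aligned}
\end{equation}
The Lipschitz case follows from the smooth one by approximating $\Gamma$ with smooth Jordan curves of converging length and applying Fatou's lemma.

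\begin{remark}[Tubular neighbourhoods]\label{r.tubes}
Let $\Om\in\Ak$ with $k\geq1$. Let $d_0$, $d_1$ and $d$ be the distances from the outer boundary curve, from the union of the holes and from $\partial\Om$, regarded as functions on $\Om$ (with $d_1=+\infty$ if there are no holes). By \eqref{nagy}, for all $t>0$,
\begin{gather*}
|\{d_0<t\}|\leq\Po t,\qquad |\{d_1<t\}|\leq\Ph t+\pi kt^2,\\
|\{d<t\}|\leq Pt+\pi(k-1)t^2.
\end{gather*}
The first and third bounds extend beyond the relevant inradius because their left-hand sides are then constant.

Suppose that $f\geq0$ satisfies $|\{f<t\}|\leq V(t)$ for all $t>0$, where $V$ is smooth and increasing with $V(0)=0$. If $g\geq0$ is nonincreasing and has bounded support, the layer cake formula gives
\begin{equation}\label{cake}
\int_\Om g(f(x))\,dx\leq\int_0^\infty g(t)V'(t)\,dt.
\end{equation}
\end{remark}

Our bounds are expressed through the decreasing function
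\[
\Phi_p(s):=\int_0^1\frac{(1-x)^{p'}}{(1+sx)^{p'/2}}\,dx,\qquad s\geq0.
\]
Note that $\Phi_2(0)=1/3$ and
\begin{equation}\label{Phi2}
s\,\Phi_2(s)=\log(1+s)-\int_0^1\frac{sx\,(2-x)}{1+sx}\,dx\geq\log(1+s)-\frac32.
\end{equation}

\begin{definition}[Model profile]\label{d.profile}
Given $A>0$, $\ell>0$ and $n\geq0$, let $V(t):=\ell t+\pi nt^2$ and let $\tau>0$ solve $V(\tau)=A$. The \emph{profile} with data $(A,\ell,n)$ is
\[
\zeta(t):=\int_0^{\min\{t,\tau\}}\left(\frac{A-V(\sigma)}{V'(\sigma)}\right)^{\frac1{p-1}}d\sigma.
\]
We set $M:=\zeta(\tau)$, $I:=\int_0^\tau\zeta V'\,dt$ and $g:=(\zeta')^p+p(M-\zeta)$.
\end{definition}

The functions $\zeta'$ and $g$ are nonnegative and nonincreasing, and they vanish for $t\geq\tau$. An integration by parts gives
\begin{equation}\label{parts}
I=\int_0^\tau\zeta'(A-V)\,dt=\int_0^\tau(\zeta')^pV'\,dt,
\qquad
\int_0^\tau gV'\,dt=pMA-(p-1)I.
\end{equation}
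Since $(V')^2=\ell^2+4\pi nV$, the substitution $V=Ax$ yields, with $s:=4\pi nA/\ell^2$,
\begin{equation}\label{IM}
I=\frac{A^{p'+1}}{\ell^{p'}}\,\Phi_p(s),
\qquad
M=\frac{A^{p'}}{\ell^{p'}}\int_0^1\frac{(1-x)^{p'-1}}{(1+sx)^{p'/2}}\,dx.
\end{equation}

The first estimate is P\'olya's argument with the topological term retained.

\begin{theorem}[Lower bound in terms of the isoperimetric ratio]\label{t.lower}
For every $k\geq1$ and $\Om\in\Ak$,
\[
F_{p,1}(\Om)^{\frac1{p-1}}\geq\Phi_p\left(\frac{k-1}{\Lambda(\Om)}\right)\geq\Phi_p(k-1).
\]
\end{theorem}

\begin{proof}
Take the profile with data $(|\Om|,P,k-1)$ and put $\varphi=\zeta(d)$ in \eqref{var}. By Remark~\ref{r.tubes} and \eqref{parts},
\[
(p-1)T_p(\Om)\geq pM|\Om|-\int_\Om g(d)\,dx\geq(p-1)I.
\]
The claim follows from \eqref{FT}, \eqref{IM} and $\Lambda\geq1$.
\end{proof}

Theorem~\ref{t.lower} treats the whole perimeter as if it belonged to the holes. In fact the isoperimetric inequality forces part of it into the outer boundary, where it has little effect on $T_p$ when $k$ is large. The next estimate separates the two parts, and it is responsible for the term $2\log\log k$.

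\begin{proposition}[Separating the outer boundary from the holes]\label{p.two}
Let $k\geq1$ and let $\Om\in\Ak$ satisfy
\begin{equation}\label{norm}
|\Om|=\pi,\qquad\Po=2\pi a,\qquad\Ph=2\pi b,
\end{equation}
so that $a\geq1$ and $\Lambda=(a+b)^2$. Let $\bar b\geq b$ be positive, and let $M$ correspond to the profile with data $(\pi,2\pi\bar b,k)$. Then, with $\gamma_p:=2^{p'}(p+2)/(p-1)$,
\begin{equation}\label{two}
F_{p,1}(\Om)^{\frac1{p-1}}\geq(a+b)^{p'}\Bigl(\bar b^{-p'}\,\Phi_p\bigl(k/\bar b^{2}\bigr)-\gamma_p\,a\,M^{2-\frac1p}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta:=M^{1/p'}$ and
\begin{equation}\label{test}
\varphi_0:=M\min\{1,d_0/\delta\},\qquad\varphi_1:=\zeta(d_1),\qquad\varphi:=\min\{\varphi_0,\varphi_1\}.
\end{equation}
The function $\varphi$ is Lipschitz and vanishes on $\partial\Om$. Almost everywhere in $\Om$,
\[
|\nabla\varphi|^p+p(M-\varphi)\leq g_0(d_0)+g(d_1),
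\]
where $g_0(t):=(M/\delta)^p+pM(1-t/\delta)$ for $t<\delta$ and $g_0(t):=0$ otherwise. By Remark~\ref{r.tubes} and \eqref{parts},
\[
\int_\Om g_0(d_0)\,dx\leq\Bigl(1+\frac p2\Bigr)\Po M^{2-\frac1p},
\qquad
\int_\Om g(d_1)\,dx\leq pM\pi-(p-1)I.
\]
Hence \eqref{var} gives
\[
T_p(\Om)\geq I-\frac{p+2}{p-1}\,\pi a\,M^{2-\frac1p}.
\]
Multiplying by $P^{p'}/\pi^{p'+1}$ and using \eqref{IM}, we obtain \eqref{two}.
\end{proof}

\subsection{Upper bounds for perforated discs}

Our competitors are periodically perforated domains, of the kind familiar from \cite{rautay,ciomur} and used for the compliance in \cite{bsv}. We need their Poincar\'e constant up to an additive error $o(1)$.

Let $\mathcal L\subset\R^2$ be the triangular lattice with one point per unit area, and let $H$ be the Voronoi cell of the origin. It is a regular hexagon of area $1$ with $B_{1/2}\subset H\subset B_{2/3}$. Let $G$ be the $\mathcal L$-periodic solution of
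\[
-\Delta G=\sum_{z\in\mathcal L}\delta_z-1,\qquad\int_HG\,dx=0.
\]
The reflections in the sides of $H$ preserve $\mathcal L$, and hence $G$. So the normal derivative of $G$ vanishes on $\partial H$.

The function $G$ is explicit (see \cite[Chapter~II, \S5]{lang}). With $y:=\sqrt3/2$, $\mathcal L=y^{-1/2}(\mathbb Z+e^{i\pi/3}\mathbb Z)$ and $z:=\sqrt y\,(x_1+ix_2)$,
\[
G(x)=\frac{(\operatorname{Im}z)^2}{2y}-\frac1{2\pi}\log\Bigl|2|\omega|^{\frac1{12}}\sin(\pi z)\prod_{n\geq1}(1-\omega^ne^{2\pi iz})(1-\omega^ne^{-2\pi iz})\Bigr|.
\]
Thus $G(x)=-\frac1{2\pi}\log|x|+h(x)$, where $h$ is smooth on $\overline H$ and, by \eqref{kappa},
\begin{equation}\label{h}
\Delta h=1,\qquad h(0)=-\frac{\kappa+\log\pi}{4\pi}.
\end{equation}
For $0<r\leq1/4$ we set
\[
G_r(x):=-\frac1{2\pi}\log\max\{|x|,r\}+h(x),\qquad x\in H.
\]

\begin{proposition}[Poincar\'e inequality in a perforated cell]\label{p.cell}
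Let $S_p(r)$ be the smallest constant such that
\[
\int_H|u|^p\,dx\leq S_p(r)\int_H|\nabla u|^p\,dx
\]
for all $u\in W^{1,p}(H)$ that vanish on $B_r$. Then
\begin{equation}\label{cellp}
S_p(r)\leq\bigl(\|\nabla G_r\|_{L^{p'}(H)}+C\bigr)^p,
\end{equation}
with $C$ depending only on $p$. Moreover, as $r\to0$,
\begin{equation}\label{cell2}
S_2(r)\leq\frac1{4\pi}\Bigl(\log\frac1{\pi r^2}-\kappa\Bigr)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma_r$ be the uniform probability measure on $\partial B_r$. We have $-\Delta G_r=\sigma_r-1$ in $H$, with zero normal derivative on $\partial H$. Therefore
\begin{equation}\label{green}
\int_H\nabla G_r\cdot\nabla u\,dx=\int u\,d\sigma_r-\int_Hu\,dx\qquad\text{for all }u\in W^{1,p}(H).
\end{equation}
If $u$ vanishes on $B_r$, its mean $\bar u:=\int_Hu\,dx$ equals $-\int_H\nabla G_r\cdot\nabla u\,dx$. H\"older's inequality and the Poincar\'e--Wirtinger inequality $\|u-\bar u\|_p\leq C\|\nabla u\|_p$ then give \eqref{cellp}.

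Now let $p=2$ and $E:=\int_H|\nabla G_r|^2\,dx$. We have $\int h\,d\sigma_r=h(0)+r^2/4$ and $\int_HG_r\,dx=\int_{B_r}(G_r-G)\,dx=-r^2/4$. So \eqref{green} with $u=G_r$, together with \eqref{h}, gives
\[
E=\frac1{4\pi}\Bigl(\log\frac1{\pi r^2}-\kappa\Bigr)+\frac{r^2}2.
\]
Given $u$ vanishing on $B_r$, put $v:=u+(\bar u/E)G_r$. Then $\int_H\nabla v\cdot\nabla G_r\,dx=0$, whence
\[
\int_H|\nabla u|^2\,dx=\frac{\bar u^2}{E}+\int_H|\nabla v|^2\,dx.
\]
The functions $G_r$ are bounded in $L^2(H)$ uniformly in $r$. Applying the Poincar\'e--Wirtinger inequality to $v$, we get
\[
\int_Hu^2\,dx=\bar u^2+\|u-\bar u\|_2^2
\leq\Bigl(E+\frac CE\Bigr)\frac{\bar u^2}{E}+C\int_H|\nabla v|^2\,dx,
\]
with an absolute constant $C$. Hence $S_2(r)\leq E+C/E$ as soon as $E\geq C$, and \eqref{cell2} follows.
\end{proof}

\begin{proposition}[Perforated discs]\label{p.disc}
Fix $b_0>0$. For all large $k$ and all $b\in(0,b_0]$ there exists $\Om_{k,b}\in\Ak$ such that
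\[
|\Om_{k,b}|=k+O(\sqrt k),\qquad
P(\Om_{k,b})\leq2\sqrt{\pi k}\,(1+b),\qquad
C_{p,p}(\Om_{k,b})\leq S_p\Bigl(\frac b{\sqrt{\pi k}}\Bigr).
\]
The implied constant depends only on $b_0$.
\end{proposition}

\begin{proof}
Let $r:=b/\sqrt{\pi k}$, which is at most $1/4$ for large $k$. Choose $R$ between $\sqrt{k/\pi}-2$ and $\sqrt{k/\pi}-1$ such that $\partial B_R$ is tangent to none of the circles $z+\partial B_r$, $z\in\mathcal L$. This excludes only finitely many values. Then
\[
\Om_{k,b}:=B_R\setminus\bigcup_{z\in\mathcal L}(z+\overline{B_r})
\]
is a connected Lipschitz domain. If $z+\overline{B_r}$ meets $\overline{B_R}$, then $z+H\subset B_{R+1}$. So there are at most $\pi(R+1)^2\leq k$ such discs. This shows that $\Om_{k,b}\in\Ak$, and it gives the estimates on area and perimeter.

A function of $W^{1,p}_0(\Om_{k,b})$, extended by zero, vanishes on $z+B_r$ for every $z\in\mathcal L$. Summing the inequality that defines $S_p(r)$ over the cells $z+H$ gives the last claim.
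\end{proof}

\section{The liminf inequality}\label{s.inf}

In this section and the next one, $p=2$ and $L:=\log k$. By \eqref{holder} and scale invariance, the following proposition implies the lower bound in Theorem~\ref{t.main}. It retains two nonnegative remainders for later use.

\begin{proposition}[Liminf inequality]\label{p.inf}
Fix $\beta\geq1$. Let $k$ be large and let $\Om\in\Ak$ be normalized as in \eqref{norm}. If $\Lambda\geq2$, then $k\Lambda^{\beta-1}F_{2,1}(\Om)\geq2L-5$. If $\Lambda<2$, then
\begin{equation}\label{stab}
\begin{split}
k\Lambda^{\beta-1}F_{2,1}(\Om)\geq{}&L+2\log(\beta L)+\frac12-o(1)\\
&+2(\xi-1-\log\xi)+2\beta(L-2)(a-1),
\end{split}
\end{equation}
where $\xi:=\beta(L-2)\max\{b,L^{-2}\}$ and the term $o(1)$ does not depend on $\Om$.
\end{proposition}

\begin{proof}
If $\Lambda\geq2$, Theorem~\ref{t.lower} and \eqref{Phi2} give
\[
k\Lambda^{\beta-1}F_{2,1}(\Om)\geq k\,\Phi_2(k/2)\geq2\log(k/2)-3\geq2L-5.
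\]

Let $\Lambda<2$, so that $a<\sqrt2$ and $b<1$. We apply Proposition~\ref{p.two} with $\bar b:=\max\{b,L^{-2}\}$. The number $s:=k/\bar b^2$ lies in $[k,kL^4]$, and \eqref{IM} gives
\begin{equation}\label{M2}
M\leq\frac{\log(1+s)}{4k}.
\end{equation}
Hence $kaM^{3/2}=O(L^{3/2}k^{-1/2})=o(1)$. By \eqref{two} and \eqref{Phi2},
\[
k\Lambda^{\beta-1}F_{2,1}(\Om)\geq(a+b)^{2\beta}\Bigl(L-2\log\bar b-\frac32-o(1)\Bigr).
\]
For large $k$ the last factor is at least $L-2$. By Bernoulli's inequality,
\[
(a+b)^{2\beta}\geq1+2\beta(a-1+b)\geq1+2\beta(a-1+\bar b-L^{-2}).
\]
Therefore
\[
k\Lambda^{\beta-1}F_{2,1}(\Om)\geq L-2\log\bar b-\frac32+2\xi+2\beta(L-2)(a-1)-o(1).
\]
Since $-\log\bar b=\log(\beta L)-\log\xi+o(1)$, this is \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.shape}]
We argue in two steps.

\smallskip
- \emph{Step 1: the two perimeters.} Apply Proposition~\ref{p.inf} with $\beta=1$. For large $k$ we must have $\Lambda<2$, and both remainders in \eqref{stab} are bounded. Thus $a=1+O(1/L)$, and $\xi$ stays in a compact subset of $(0,\infty)$. The latter forces $b>L^{-2}$, and then $bL$ stays between two positive constants.

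Let $D_k\supset\Om_k$ be the domain enclosed by the outer boundary. Then $\pi\leq|D_k|\leq\pi a^2\to\pi$. Bonnesen's inequality \cite{oss} states that $\Po^2-4\pi|D_k|\geq\pi^2(R_k-\rho_k)^2$, where $R_k$ and $\rho_k$ are the circumradius and the inradius of $D_k$. Hence $R_k,\rho_k\to1$. We place the centre of the circumscribed disc at the origin. Then $\Om_k\subset B_{R_k}$ and $|\Om_k|=\pi$ give $|\Om_k\triangle B_1|\to0$.

\smallskip
- \emph{Step 2: equidistribution.} Let $\nu$ be the weak limit of a subsequence of the measures $\frac1k\sum_i\delta_{x_i}$, so that $\nu(\R^2)\leq1$. Let $\varphi$ be the function \eqref{test} with $\bar b=b$, and put $s:=k/b^2$. By \eqref{IM}, \eqref{Phi2} and \eqref{M2},
\[
\frac\pi{4k}\Bigl(\log s-\frac32\Bigr)\leq I\leq\pi M\leq\frac\pi{4k}\log(1+s).
\]
Thus $I\sim\pi M\sim\pi L/(4k)$. Moreover, $T(\Om_k)\leq\frac\pi4F_{2,1}(\Om_k)\leq(1+o(1))\pi M$. By \eqref{cake},
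\begin{equation}\label{flat}
\int_{\Om_k}(M-\varphi)\,dx\leq\Po M^{3/2}+\pi M-I=o(M).
\end{equation}

Let $\psi\in C^\infty(\R^2)$, and let $K_i$ be the holes, with perimeters $P_i$. Almost everywhere we have $|\nabla\varphi|^2\leq|\nabla\varphi_0|^2+\sum_i\zeta'(\dist(\cdot,K_i))^2$. The $i$-th summand is supported within distance $k^{-1/2}+\Ph=o(1)$ of $x_i$. So \eqref{nagy} and \eqref{cake} give
\[
\int_{\Om_k}\psi^2|\nabla\varphi|^2\,dx\leq O(M^{3/2})+\sum_i\bigl(\psi(x_i)^2+o(1)\bigr)\int_0^\tau(\zeta')^2(P_i+2\pi t)\,dt.
\]
By \eqref{parts} we have $\int_0^\tau(\zeta')^2\,2\pi t\,dt\leq I/k$, while
\[
\sum_iP_i\int_0^\tau(\zeta')^2\,dt\leq\int_0^\infty\frac{\pi^2\Ph\,dt}{(\Ph+2\pi kt)^2}=\frac\pi{2k}=o(M).
\]
Since also $\int\varphi^2|\nabla\psi|^2\,dx=O(M^2)$, along the subsequence we obtain
\[
\int_{\Om_k}|\nabla(\psi\varphi)|^2\,dx\leq\pi M\int\psi^2\,d\nu+o(M).
\]
We test \eqref{var} with $\psi\varphi$, divide by $M$ and use \eqref{flat}. In the limit,
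\[
\pi\geq2\int_{B_1}\psi\,dx-\pi\int\psi^2\,d\nu.
\]
Take $\psi=1+t\chi$ with $\chi$ smooth. Since $\nu(\R^2)\leq1$,
\[
2t\Bigl(\int_{B_1}\chi\,dx-\pi\int\chi\,d\nu\Bigr)\leq\pi t^2\int\chi^2\,d\nu\qquad\text{for all }t\in\R.
\]
Hence the expression in parentheses vanishes for every $\chi$, which identifies $\nu$.
\end{proof}

\section{The limsup inequality}\label{s.sup}

The remainder in \eqref{stab} vanishes at $\xi=1$, and this dictates the size of the holes in the construction. By \eqref{holder}, the next proposition completes the proof of Theorem~\ref{t.main}.

\begin{proposition}[Limsup inequality]
Fix $\beta\geq1$, and let $\Om_k:=\Om_{k,b}$ be the domain of Proposition~\ref{p.disc} with $b:=1/(\beta L)$. Then
\[
k\Lambda(\Om_k)^{\beta-1}F_{2,2}(\Om_k)\leq L+2\log(\beta L)+2-\kappa+o(1).
\]
\end{proposition}

\begin{proof}
The radius $r=b/\sqrt{\pi k}$ satisfies $\log(1/(\pi r^2))=L+2\log(\beta L)$. By Proposition~\ref{p.disc} and \eqref{cell2},
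\[
4\pi C_{2,2}(\Om_k)\leq L+2\log(\beta L)-\kappa+o(1).
\]
The bounds on area and perimeter give
\[
\frac{k\,\Lambda(\Om_k)^\beta}{|\Om_k|}\leq(1+b)^{2\beta}\bigl(1+O(k^{-1/2})\bigr)=1+\frac2L+O(L^{-2}).
\]
Since $\Lambda^{\beta-1}F_{2,2}=4\pi C_{2,2}\,\Lambda^\beta/|\Om_k|$, the claim follows by multiplying the two estimates.
\end{proof}

\section{A fixed number of holes}\label{s.fixed}

Here we prove Theorem~\ref{t.exist}, writing $F=F_{2,1}$. Let $w_\Om\in H^1_0(\Om)$ solve $-\Delta w_\Om=1$, and extend it by zero. Then $T(\Om)=\int w_\Om\,dx=\int|\nabla w_\Om|^2\,dx$. The point is that a small hole lowers the torsional rigidity by much more than it raises the perimeter.

\begin{proposition}[Effect of one small hole]\label{p.hole}
Let $\Om\in\Ak$ satisfy $\lambda(\Om)\geq1$, and let $B$ be a disc of radius $\eps$ with $\overline B\subset\Om$. Then $\Om\setminus\overline B\in\mathcal A_{k+1}$ and
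\[
T(\Om\setminus\overline B)\leq T(\Om)-c_0\sqrt\eps\,\Bigl(\frac1{|B|}\int_Bw_\Om\,dx\Bigr)^2,
\]
where $c_0>0$ is an absolute constant.
\end{proposition}

\begin{proof}
The function $v:=w_\Om-w_{\Om\setminus\overline B}$ belongs to $H^1_0(\Om)$ and equals $w_\Om$ on $B$. Testing the equation of $w_\Om$ with $w_{\Om\setminus\overline B}$ gives $\|\nabla v\|_2^2=T(\Om)-T(\Om\setminus\overline B)$. By H\"older's inequality, the embedding $H^1(\R^2)\subset L^8(\R^2)$ and $\lambda(\Om)\geq1$,
\[
\frac1{|B|}\int_Bw_\Om\,dx\leq|B|^{-\frac18}\|v\|_8\leq C\eps^{-\frac14}\|\nabla v\|_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.exist}]
The value $m_1=1/3$ is known \cite{bbp2}. The rest takes four steps.

\smallskip
- \emph{Step 1: $m_2<1/3$.} Consider the annulus $U:=\{R-1<|x|<R+1\}$ with $R\geq3$. Its area and perimeter both equal $A:=4\pi R$, and $\lambda(U)\geq\frac{\pi^2}4\frac{R-1}{R+1}\geq1$. The field $X:=(R^2-|x|^2)\,x/(2|x|^2)$ has divergence $-1$, so $T(U)=\int_UX\cdot\nabla w_U\,dx$. By the Cauchy--Schwarz inequality,
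\[
T(U)\leq\int_U|X|^2\,dx=2\pi\int_{-1}^1\Bigl(Rt^2+\frac{t^4}{4(R+t)}\Bigr)dt=\frac A3+O\Bigl(\frac1R\Bigr).
\]
Let $|x_0|=R$ and $B:=x_0+B_\eps$ with $\eps\leq1/2$. Comparison with the torsion function of $x_0+B_1$ gives $w_U\geq1/8$ on $B$. For fixed $\eps$ and $R\to\infty$, Proposition~\ref{p.hole} yields
\[
\begin{split}
F(U\setminus\overline B)&\leq\frac{(A+2\pi\eps)^2}{(A-\pi\eps^2)^3}\Bigl(\frac A3-\frac{c_0\sqrt\eps}{64}+O\Bigl(\frac1R\Bigr)\Bigr)\\
&=\frac13+\frac1A\Bigl(\frac{4\pi\eps}3+\pi\eps^2-\frac{c_0\sqrt\eps}{64}+o(1)\Bigr).
\end{split}
\]
This is less than $1/3$ if we first choose $\eps$ small and then $R$ large.

\smallskip
- \emph{Step 2: the perimeter bound.} Fix $k\geq2$, and let $\Om_n\in\Ak$ be a minimizing sequence with $|\Om_n|=1$. By Theorem~\ref{t.lower}, $m_k>0$ and $F(\Om_n)\geq\Phi_2((k-1)/\Lambda(\Om_n))$. If $P(\Om_n)\to\infty$ along a subsequence, then $m_k\geq\Phi_2(0)=1/3$. This contradicts $m_k\leq m_2<1/3$. Hence there is $P_*$ such that
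\[
P(\Om_n)\leq P_*,\qquad T(\Om_n)\geq t_0:=m_k/P_*^2>0.
\]
With $d_n:=\dist(\cdot,\R^2\setminus\Om_n)$, Remark~\ref{r.tubes} gives
\begin{equation}\label{unif}
|\{x\in\Om_n:d_n(x)\leq t\}|\leq P_*t+\pi kt^2.
\end{equation}

\smallskip
- \emph{Step 3: $m_{k+1}<m_k$.} The Faber--Krahn inequality gives $\lambda(\Om_n)\geq1$. So $w_n:=w_{\Om_n}$ satisfies $\|w_n\|_2^2\leq T(\Om_n)\leq\|w_n\|_2$, and all three quantities are at most $1$. By Fubini's theorem and \eqref{unif},
\[
\begin{split}
\int_{\{d_n>\eps\}}\Bigl(\frac1{\pi\eps^2}\int_{x+B_\eps}w_n\Bigr)dx&\geq\int_{\{d_n>2\eps\}}w_n\,dx\\
&\geq t_0-(2P_*\eps+4\pi k\eps^2)^{\frac12}>\frac{t_0}2
\end{split}
\]
for all small $\eps$, uniformly in $n$. Since $|\Om_n|=1$, there is a closed disc of radius $\eps$ in $\Om_n$ on which the mean of $w_n$ is at least $t_0/2$. We remove it. Proposition~\ref{p.hole}, together with $P(\Om_n)\geq2\sqrt\pi$ and $T(\Om_n)\leq1$, gives
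\[
m_{k+1}\leq F(\Om_n)\,\frac{(1+\sqrt\pi\,\eps)^2}{(1-\pi\eps^2)^3}\Bigl(1-\frac{c_0t_0^2}4\sqrt\eps\Bigr).
\]
Fix $\eps$ so small that the factor multiplying $F(\Om_n)$ is less than $1$, and let $n\to\infty$.

\smallskip
- \emph{Step 4: existence.} Once the perimeter is bounded, we can argue by compactness as in the subcritical case \cite{bbp2}. The connected sets $\Om_n$ have diameter at most $P_*/2$. After translations they lie in a fixed compact subset of an open disc $D$. By Blaschke's selection theorem, a subsequence of the compact sets $\overline D\setminus\Om_n$ converges in the Hausdorff metric. Hence $\Om_n\to\Om_*$ for some open set $\Om_*$. Each of these compact sets has at most $k+1$ components, and so does their limit. Thus $\Om_*$ has at most $k$ holes.

Every compact subset of $\Om_*$ is eventually contained in $\Om_n$. For every $t>0$, the set $\Om_n\setminus\Om_*$ is eventually contained in $\{d_n\leq t\}$. By \eqref{unif}, $|\Om_n\triangle\Om_*|\to0$, so $|\Om_*|=1$. \v Sver\'ak's theorem \cite{sverak} states that, in the plane, Hausdorff convergence of the complements with a uniform bound on their number of components implies $w_{\Om_n}\to w_{\Om_*}$ in $H^1_0(D)$. Hence $T(\Om_n)\to T(\Om_*)$, and $\mathcal P_k(\Om_*)^2\,T(\Om_*)\leq m_k$.

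Conversely, let $\Om\neq\emptyset$ have finite relaxed perimeter. The same argument shows that area and torsional rigidity converge along every sequence in $\Ak$ that converges to $\Om$ with bounded perimeter. Hence $\mathcal P_k(\Om)^2\,T(\Om)\geq m_k|\Om|^3$.
\end{proof}

\section{The case $p\neq2$}\label{s.p}

The logarithms in Theorem~\ref{t.main} reflect the capacity of a small disc for $p=2$. For the other exponents the optimal constant decays like a power of $k$.

\begin{theorem}[Asymptotics for the $p$-Laplacian]\label{t.p}
Let $1\leq q\leq p$. If $1<p<2$, then
\[
\lim_{k\to\infty}k^{p-1}\,m_k(p,q)=\frac{2p-2}{2-p}\Bigl(\frac p{2p-2}\Bigr)^p.
\]
If $p>2$, then $k^{p/2}\,m_k(p,q)$ stays between two positive constants as $k\to\infty$.
\end{theorem}

\begin{proof}
Let $1<p<2$, so that $p'>2$. Put $b_p:=(p'-2)/2=(2-p)/(2p-2)$ and
\[
f(b):=\frac{(1+b)^{p'}\,b^{2-p'}}{b_p},\qquad b>0.
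\]
The function $f$ attains its minimum at $b_p$, and $f(b_p)^{p-1}=(1+b_p)^p/b_p$ is the constant in the statement. By monotone convergence,
\[
\lim_{s\to\infty}s\,\Phi_p(s)=\int_0^\infty\frac{dt}{(1+t)^{p'/2}}=\frac1{b_p}.
\]

For the lower bound, fix $N>1$ and $\eta\in(0,1)$ such that both $N/b_p$ and $\eta^{2-p'}/b_p$ exceed $f(b_p)$. Normalize $\Om\in\Ak$ as in \eqref{norm}. If $\Lambda\geq N$, Theorem~\ref{t.lower} gives
\[
kF_{p,1}(\Om)^{\frac1{p-1}}\geq k\,\Phi_p(k/N)=\frac N{b_p}-o(1).
\]
If $\Lambda<N$, we use Proposition~\ref{p.two} with $\bar b:=\max\{b,\eta\}\in[\eta,\sqrt N]$. By \eqref{IM} we have $M=O(1/k)$, so $kaM^{2-1/p}=o(1)$. Hence, uniformly in $\Om$,
\[
kF_{p,1}(\Om)^{\frac1{p-1}}\geq\frac{(1+b)^{p'}\,\bar b^{\,2-p'}}{b_p}-o(1)\geq f(b_p)-o(1).
\]

For the upper bound, take $\Om_{k,b}$ with $b=b_p$, and let $r=b_p/\sqrt{\pi k}$. Since $\nabla h$ is bounded,
\[
\|\nabla G_r\|_{L^{p'}(H)}^{p'}=(1+o(1))\,\frac{(2\pi)^{1-p'}r^{2-p'}}{p'-2}\longrightarrow\infty.
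\]
Proposition~\ref{p.disc} and \eqref{cellp} then give
\[
\begin{split}
F_{p,p}(\Om_{k,b})^{\frac1{p-1}}&\leq(1+o(1))\,\frac{(2\pi)^{1-p'}r^{2-p'}}{p'-2}\Bigl(\frac{2\sqrt\pi\,(1+b_p)}{\sqrt k}\Bigr)^{p'}\\
&=\frac{f(b_p)+o(1)}k.
\end{split}
\]
Together with \eqref{holder}, this proves the first claim.

Let now $p>2$. Theorem~\ref{t.lower} gives $F_{p,1}^{1/(p-1)}\geq\Phi_p(k-1)\geq k^{-p'/2}/(p'+1)$, which is the required lower bound. Since $p'<2$, the norms $\|\nabla G_r\|_{L^{p'}(H)}$ are bounded uniformly in $r$. So Proposition~\ref{p.disc} and \eqref{cellp} give $F_{p,p}(\Om_{k,1})=O(k^{-p/2})$.
\end{proof}

We finish by returning to $p=2$. Theorem~\ref{t.main} locates the constant term in an interval of length less than $0.0025$, but it does not identify that term. The lower endpoint comes from circular cells, as in the classical lower bound for the energy of a one-component plasma \cite{lienar,sarmer}. The upper endpoint comes from the triangular lattice. Closing the gap is a crystallization question of the type formulated in \cite{sanser}, with the additional freedom that the holes may have different sizes and shapes.

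\begin{openproblem}[The constant term]
Decide whether the numbers $c_k$ in Theorem~\ref{t.main} converge to $2-\kappa$.
\end{openproblem}

\begin{thebibliography}{99}

\bibitem{ags} V. Amato, N. Gavitone, R. Sannipoli, \emph{The Makai inequality in higher dimensions: qualitative and quantitative aspects}, arXiv:2604.14000 (2026).

\bibitem{bbp1} L. Briani, G. Buttazzo, F. Prinari, \emph{Some inequalities involving perimeter and torsional rigidity}, Appl. Math. Optim. 84 (2021), 2727--2741.

\bibitem{bbp2} L. Briani, G. Buttazzo, F. Prinari, \emph{A shape optimization problem on planar sets with prescribed topology}, J. Optim. Theory Appl. 193 (2022), 760--784; arXiv:2101.02886.

\bibitem{bsv} G. Buttazzo, F. Santambrogio, N. Varchon, \emph{Asymptotics of an optimal compliance-location problem}, ESAIM Control Optim. Calc. Var. 12 (2006), 752--769.

\bibitem{ciomur} D. Cioranescu, F. Murat, \emph{A strange term coming from nowhere}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93.

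\bibitem{croke} C. B. Croke, \emph{The first eigenvalue of the Laplacian for plane domains}, Proc. Amer. Math. Soc. 81 (1981), 304--305.

\bibitem{fgl} I. Fragal\`a, F. Gazzola, J. Lamboley, \emph{Sharp bounds for the $p$-torsion of convex planar domains}, arXiv:1112.5050 (2011).

\bibitem{hartman} P. Hartman, \emph{Geodesic parallel coordinates in the large}, Amer. J. Math. 86 (1964), 705--727.

\bibitem{lang} S. Lang, \emph{Introduction to Arakelov Theory}, Springer, 1988.

\bibitem{lienar} E. H. Lieb, H. Narnhofer, \emph{The thermodynamic limit for jellium}, J. Stat. Phys. 12 (1975), 291--310.

\bibitem{makai} E. Makai, \emph{Bounds for the principal frequency of a membrane and the torsional rigidity of a beam}, Acta Sci. Math. (Szeged) 20 (1959), 33--35.

\bibitem{oss} R. Osserman, \emph{Bonnesen-style isoperimetric inequalities}, Amer. Math. Monthly 86 (1979), 1--29.

\bibitem{pw} L. E. Payne, H. F. Weinberger, \emph{Some isoperimetric inequalities for membrane frequencies and torsional rigidity}, J. Math. Anal. Appl. 2 (1961), 210--216.

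\bibitem{pispri} G. Pisante, F. Prinari, \emph{Sharp Makai-type inequalities for the best Poincar\'e--Sobolev constants}, arXiv:2604.11973 (2026).

\bibitem{polya} G. P\'olya, \emph{Two more inequalities between physical and geometrical quantities}, J. Indian Math. Soc. (N.S.) 24 (1960), 413--419.

\bibitem{rautay} J. Rauch, M. Taylor, \emph{Potential and scattering theory on wildly perturbed domains}, J. Funct. Anal. 18 (1975), 27--59.

\bibitem{sanser} E. Sandier, S. Serfaty, \emph{From the Ginzburg--Landau model to vortex lattice problems}, Comm. Math. Phys. 313 (2012), 635--743.

\bibitem{sarmer} R. R. Sari, D. Merlini, \emph{On the $\nu$-dimensional one-component classical plasma: the thermodynamic limit problem revisited}, J. Stat. Phys. 14 (1976), 91--100.

\bibitem{sverak} V. \v Sver\'ak, \emph{On optimal shape design}, J. Math. Pures Appl. 72 (1993), 537--551.

\bibitem{nagy} B. Sz.-Nagy, \emph{\"Uber Parallelmengen nichtkonvexer ebener Bereiche}, Acta Sci. Math. (Szeged) 20 (1959), 36--47.

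\bibitem{taylor} M. E. Taylor, \emph{Estimate on the fundamental frequency of a drum}, Duke Math. J. 46 (1979), 447--453.

\bibitem{tilli} P. Tilli, \emph{Compliance estimates for two-dimensional problems with Dirichlet region of prescribed length}, Netw. Heterog. Media 7 (2012), 127--136.

\bibitem{zucco} D. Zucco, \emph{Dirichlet conditions in Poincar\'e--Sobolev inequalities: the sub-homogeneous case}, Calc. Var. Partial Differential Equations 58 (2019).

\end{thebibliography}

\end{document}
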